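\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Almost complete intersections and unimodality]{Almost complete
intersections, unimodality and the Weak Lefschetz Property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
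Migliore, Mir\'o-Roig and Nagel asked whether every Artinian almost complete
intersection has a unimodal Hilbert function. This is known in at most three
variables. We show that in four or more variables every finite sequence of
integers occurs as a string of consecutive first differences of such a Hilbert
function. In four variables one can use five forms of the same degree $d$, and
the bounds we need on the sequence have the best possible order in $d$. We also
prove that every monomial almost complete intersection has a unimodal Hilbert
function, and that this fails once a single binomial generator is allowed.
These results hold in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $A = K[x_1,\dots,x_n]/I$ be a graded Artinian algebra with Hilbert function
$h(i) = \dim_K A_i$, and put $\Delta h(i) = h(i) - h(i-1)$. One calls $h$
{\em unimodal} if there are no degrees $i < i'$ with
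$\Delta h(i) < 0 < \Delta h(i')$. Unimodality is the most visible consequence of
the {\em Weak Lefschetz Property (WLP)}, which requires multiplication by some
linear form to have maximal rank in each degree (see \cite{HMNW}). The Hilbert
function of a complete intersection is unimodal, and in characteristic zero
these algebras are conjectured to have the WLP (see \cite{BMMN} for recent
progress).

The next case is that of an {\em almost complete intersection}, where $I$ has
$n+1$ minimal generators. Here the WLP can fail, as Brenner and Kaid \cite{BK}
showed for $n=3$ and Migliore, Mir\'o-Roig and Nagel \cite{MMN} showed for every
$n \geq 3$. The paper \cite{MMN} ends by asking whether the numerical
consequence survives: is the Hilbert function of every Artinian almost complete
intersection unimodal (\cite{MMN}, Question 8.2(3))?

The earlier results on this question are positive. For general forms in
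characteristic zero, the theorem of Stanley \cite{stanley} and Watanabe
\cite{watanabe} determines the Hilbert function. Cook and Nagel \cite{CN} proved
a strong form of unimodality for the level monomial almost complete
intersections in three variables that were studied in \cite{MMN}. Ragusa and
Zappal\`a \cite{RZ} then proved unimodality for all almost complete
intersections in three variables. (Their proof uses \cite{HMNW}, so we quote it
in characteristic zero.) Further work on these Hilbert functions can be found in
\cite{Za} and, for certain monomial ideals, in \cite{CJ}. The closest negative
results we know of are due to Conca and concern non-Artinian rings. They show
that the local cohomology module $H^0_{\mathfrak m}$ of a one-dimensional almost
complete intersection in four variables need not have a Lefschetz property or a
unimodal Hilbert function (see \cite{DP} and \cite{Sti}, Remark 1.5).

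The answer to the question is negative. Over any field, the quotient of
$K[x,y,z,w]$ by
\[
(x^6,\; y^{10},\; z^6,\; w^{13},\; xw-yz)
\]
has dimensions $68, 70, 68, 69, 67$ in degrees $9$ through $13$ (Example
\ref{small example}). Our main result, Theorem \ref{main}, goes much further:
no finite pattern of rises and falls is excluded, even if all generators have
the same degree. Suppose that $K$ is infinite and that $c_1,\dots,c_s$ are
integers with
\[
s \leq \frac{d}{1000}, \qquad |c_k| \leq \frac{d^2}{1000}, \qquad
c_{k+1} - c_k \geq -d .
\]
We construct an Artinian ideal generated by five forms of degree $d$ in four
variables for which $c_1,\dots,c_s$ are consecutive values of $\Delta h$. Any
given sequence satisfies these conditions when $d$ is large. Moreover, each of
the three conditions is necessary up to a constant factor (Proposition
\ref{sharp}). In particular, the number of peaks can grow linearly in $d$, and
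the depth of a valley can be a fixed fraction of the largest value of $h$.

The paper is organized as follows. In Section \ref{tools} we use linkage to pass
from a space curve to five forms of the same degree, with an exact formula for
the Hilbert function in low degrees. In Section \ref{curves} we apply liaison
addition to lines on smooth quadrics. Each quadric adds to $\Delta h$ a jump
whose position and size we can choose. In Section \ref{four variables} we place
these jumps at the point where $h$ would otherwise begin to decrease, and prove
the main theorem. We then deduce that every finite sequence occurs in any number
$n \geq 4$ of variables.

The next two sections locate the boundary of the phenomenon. In Section
\ref{binomial} we give, for each $n \geq 4$, a non-unimodal example generated by
powers of the variables and one binomial quadric. In Section \ref{monomial} we
prove that monomial almost complete intersections have unimodal Hilbert
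functions in any number of variables (Theorem \ref{monomial unimodal}). This
answers \cite{MMN}, Question 8.2(1), for the almost complete intersections in
Sections 4--7 of that paper. Section \ref{final} lists some questions that
remain open.

\tableofcontents

\section{Tools for constructing almost complete intersections}
\label{tools}

In Sections \ref{tools}--\ref{four variables}, $K$ is an infinite field of any
characteristic and $R = K[x,y,z,w]$. All ideals are homogeneous. We write
\[
b(i) = \dim_K R_i ,
\]
so that $b(i) = \binom{i+3}{3}$ for $i \geq 0$ and $b(i) = 0$ for $i<0$. We also
set $a_+ = \max\{a,0\}$.

It has been known since the work of Bruns \cite{Bruns} that ideals with three
generators can have very complicated syzygies. We need a version of this idea
that keeps track of degrees, and we obtain it from standard facts about linkage
(see \cite{PS} or \cite{migbook}). Call an ideal $J \subset R$ {\em admissible}
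if
\[
J = \fc_1 \cap \dots \cap \fc_t, \qquad t \geq 1,
\]
where the $\fc_k$ are complete intersections of height two, no two of which have
a minimal prime in common.

\begin{lemma} \label{colon}
Let $J$ be admissible, and let $P,Q \in J$ be a regular sequence of forms of
degree $m$.
\begin{itemize}
\item[(a)] For each $d \geq 2m-2$ there is a non-zero form $g$ of degree $d$
with $(P,Q) : g = J$.
\item[(b)] If $J$ is $m$-regular, then $(P,Q) : J$ contains no non-zero form of
degree at most $m-2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $P$ and $Q$ in terms of two generators of $\fc_k$, and let $g_k$ be
the determinant of the resulting $2 \times 2$ matrix. Its degree is at most
$2m-2$. The mapping cone of the two Koszul complexes gives
$(P,Q) : \fc_k = (P,Q,g_k)$. By the symmetry of linkage, $(P,Q) : g_k = \fc_k$.
Choose a linear form $\lambda$ that is a non-zerodivisor modulo $(P,Q)$, and set
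\[
g = \sum_{k=1}^t \lambda^{d - \deg g_k} g_k .
\]
Clearly $J g \subset (P,Q)$. Conversely, suppose that $cg \in (P,Q)$, and let
$\fp$ be a minimal prime of $\fc_k$. For $l \neq k$ we have
$\fc_l \not\subset \fp$, and hence $g_l \in (P,Q)_{\fp}$. Since
$\lambda \notin \fp$, we get $c g_k \in (P,Q)_{\fp}$, that is,
$c \in (\fc_k)_{\fp}$. The ideal $\fc_k$ is unmixed, so $c \in \fc_k$. This
holds for all $k$, and therefore $c \in J$. Finally, $g \neq 0$ because
$J \neq R$.

(b) There are graded isomorphisms
\[
\frac{(P,Q) : J}{(P,Q)} \cong \Hom_R(R/J, R/(P,Q)) \cong \Ext^2_R(R/J,R)(-2m).
\]
The first syzygies of $J$ are generated in degrees at most $m+1$, so
$\Ext^2_R(R/J,R)$ vanishes in degrees less than $-m-1$. Hence the module on the
left vanishes in degrees less than $m-1$. So does the ideal $(P,Q)$.
\end{proof}

The next result transfers the Hilbert function of an admissible ideal to an
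Artinian almost complete intersection.

\begin{proposition} \label{transfer}
Let $J$ be admissible and $m$-regular, where $m \geq 2$, and let $d \geq 2m-1$.
Then there is an Artinian ideal $I \subset R$, minimally generated by five forms
of degree $d$, such that
\begin{equation} \label{eq:transfer}
h_{R/I}(i) = b(i) - 5\, b(i-d) + b(i-d-m) + \dim_K J_{i-2d+m}
\end{equation}
for all $i \leq 2d-2$.
\end{proposition}

\begin{proof}
The ideal $J$ has height two and is generated in degrees at most $m$. Thus it
contains a regular sequence $P,Q$ of forms of degree $m$. Let $g$ be a form of
degree $d$ as in Lemma \ref{colon}(a), and let $u$ be a form of degree $d-m$
that is coprime to $g$. Choose forms $F,G$ of degree $d$ such that both
\[
P,Q,F,G \qquad \text{and} \qquad u,g,F,G
\]
are regular sequences. We claim that
\[
I = (uP,\; uQ,\; g,\; F,\; G)
\]
has the required properties. A prime ideal containing $I$ contains one of the
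two regular sequences, so $I$ is Artinian.

We determine the syzygies of degree $i \leq 2d-2$. Consider a relation
\[
a_1 uP + a_2 uQ + a_3 g + a_4 F + a_5 G = 0,
\]
where the $a_k$ are forms of degree $i-d < d$. The second regular sequence gives
\[
a_3 \in (u,F,G), \qquad a_4 \in (u,g,G), \qquad a_5 \in (u,g,F).
\]
Since $g,F,G$ have degree $d$, it follows that $a_k = u a_k'$ for $k = 3,4,5$.
The forms $a_k'$ have degree $j = i-2d+m \leq m-2$, and
\begin{equation} \label{eq:relation}
a_1 P + a_2 Q + a_3' g + a_4' F + a_5' G = 0 .
\end{equation}
Let $f$ be a minimal generator of $J$. Multiply \eqref{eq:relation} by $f$.
Because $fg \in (P,Q)$, the first regular sequence gives $f a_4' \in (P,Q,G)$.
The degree of $f a_4'$ is at most $2m-2 < d$, so in fact $f a_4' \in (P,Q)$.
Thus $a_4' \in (P,Q) : J$, and Lemma \ref{colon}(b) yields $a_4' = 0$. In the
same way $a_5' = 0$.

Now \eqref{eq:relation} says that $a_3' \in (P,Q) : g = J$. Conversely, every
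$a_3' \in J_j$ occurs in such a relation. It determines $(a_1,a_2)$ up to adding
the product of $(Q,-P)$ and a form of degree $i-d-m$. Hence the space of
syzygies of degree $i$ has dimension $b(i-d-m) + \dim_K J_j$, which proves
\eqref{eq:transfer}. This dimension is zero for $i=d$, so the five generators
are minimal.
\end{proof}

\section{A class of space curves}
\label{curves}

We now construct the ideals $J$ to which Proposition \ref{transfer} will be
applied. The method is the liaison addition of Schwartau \cite{Sch}, in the
general form due to Geramita and Migliore \cite{GM}. We include a proof of the
case we need.

Fix $r \geq 2$. Let $q_1,\dots,q_r$ be obtained from $xw-yz$ by general linear
changes of coordinates over $K$. These quadrics are pairwise coprime, and no
three of them lie in a prime ideal of height two. Each of them defines a copy of
$\PP^1 \times \PP^1$.

Let $0 \leq \alpha_k \leq \beta_k$ be integers with $\beta_k \geq 1$. On the
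$k$-th quadric choose $\alpha_k$ distinct lines in one ruling and $\beta_k$
distinct lines in the other, all defined over $K$. We require that none of them
lies on another of the quadrics, which excludes only finitely many lines. Let
$\fa_k$ be the ideal of the union of these $\alpha_k+\beta_k$ lines. Put
$\hat q_k = \prod_{l \neq k} q_l$ and
\[
J = \hat q_1 \fa_1 + \dots + \hat q_r \fa_r .
\]

\begin{lemma} \label{addition}
The ideal $J$ is admissible. It is $m$-regular if $\beta_k \leq m-2r+1$ for all
$k$. For every integer $j$,
\begin{equation} \label{eq:J}
\dim_K J_j = b(j-2r) + \sum_{k=1}^r (j-2r+3-\alpha_k)_+ \, (j-2r+3-\beta_k)_+ .
\end{equation}
\end{lemma}

\begin{proof}
A relation $\sum \hat q_k f_k = 0$ forces $f_k = q_k e_k$ with $\sum e_k = 0$.
As $q_k \in \fa_k$, we obtain an exact sequence
\begin{equation} \label{eq:addition}
0 \to R(-2r)^{r-1} \to \bigoplus_{k=1}^r \fa_k(-2r+2) \to J \to 0 .
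\end{equation}
The saturated ideal $\fa_k$ is described by the sequence of sheaves
\[
0 \to \OO_{\PP^3}(-2) \to \widetilde{\fa}_k \to
\OO_{\PP^1 \times \PP^1}(-\alpha_k,-\beta_k) \to 0 .
\]
By the K\"unneth formula, $\fa_k$ is $(\beta_k+1)$-regular and
\[
\dim_K (\fa_k)_j = b(j-2) + (j+1-\alpha_k)_+ \, (j+1-\beta_k)_+ .
\]
Together with \eqref{eq:addition}, this gives both \eqref{eq:J} and the
statement on regularity.

To see that $J$ is admissible, we show that
\begin{equation} \label{eq:intersection}
J = \bigcap_{k} \fa_k \; \cap \; \bigcap_{k<l} (q_k,q_l).
\end{equation}
The inclusion $\subset$ is clear. For the other one, replace every $\fa_k$ by
$R$ in \eqref{eq:addition}. This gives a free resolution of
$(\hat q_1,\dots,\hat q_r)$, which is therefore a Cohen-Macaulay ideal of height
two. Each of its minimal primes contains exactly two of the quadrics, and by
localizing at these primes we find
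$(\hat q_1,\dots,\hat q_r) = \bigcap_{k<l} (q_k,q_l)$. So an element $f$ of the
right-hand side of \eqref{eq:intersection} can be written as
$f = \sum \hat q_k f_k$. Since $f \in \fa_k$ and $\hat q_l \in \fa_k$ for
$l \neq k$, we have $\hat q_k f_k \in \fa_k$. By the choice of the lines,
$\hat q_k$ is a non-zerodivisor modulo $\fa_k$. Hence $f_k \in \fa_k$, and
$f \in J$.

Thus $J$ is the intersection of the ideals of the chosen lines and the ideals
$(q_k,q_l)$. By construction, no two of these share a minimal prime.
\end{proof}

It is convenient to describe a summand of \eqref{eq:J} by the degree in which it
first appears and by its value there. For integers $p$ and $N$, define
\[
\varphi_{p,N}(i) =
\begin{cases}
(i-p+1)(i-p+N) & \text{if } i \geq p,\\
0 & \text{if } i < p.
\end{cases}
\]
Then
\begin{equation} \label{eq:jump}
\Delta \varphi_{p,N}(i) = N + 2(i-p) \quad \text{for } i \geq p .
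\end{equation}
So $\Delta\varphi_{p,N}$ jumps from $0$ to $N$ in degree $p$, and increases by
$2$ in each later degree.

\begin{corollary} \label{jumps}
Let $d,m,r$ be integers with $4 \leq 2r < m$ and $d \geq 2m-1$. Set
$v = 2d-m+2r$ and
\[
\Psi(i) = b(i) - 5\, b(i-d) + b(i-d-m) + b(i-v).
\]
Suppose we are given a list of at most $r$ pairs of integers $(p_k,N_k)$,
repetitions allowed, with
\[
v \leq p_k \leq 2d-1 \qquad \text{and} \qquad 1 \leq N_k \leq p_k - v + 3 .
\]
Then there is an Artinian ideal $I \subset R$, minimally generated by five forms
of degree $d$, such that
\[
h_{R/I}(i) = \Psi(i) + \sum_k \varphi_{p_k,N_k}(i)
\qquad \text{for all } i \leq 2d-2 .
\]
\end{corollary}

\begin{proof}
Adding copies of the pair $(2d-1,1)$ does not change the sum in degrees at most
$2d-2$, so we may assume that there are exactly $r$ pairs. Put
$\beta_k = p_k-v+2$ and $\alpha_k = \beta_k+1-N_k$. Then
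$0 \leq \alpha_k \leq \beta_k$ and $2 \leq \beta_k \leq m-2r+1$. For
$j = i-2d+m$, the $k$-th summand in \eqref{eq:J} equals $\varphi_{p_k,N_k}(i)$,
and $j-2r = i-v$. Now combine Lemma \ref{addition} with Proposition
\ref{transfer}.
\end{proof}

\begin{example} \label{degree 200}
Take $d = 200$, $m = 100$ and $r = 13$, so that $v = 326$. In degrees $367$,
$368$ and $369$ the function $\Delta\Psi$ takes the values $165$, $-199$ and
$-565$. Use the pair $(369,46)$ thirteen times. This amounts to choosing $45$
skew lines on each quadric. The resulting ideal is generated by five forms of
degree $200$, and $\Delta h_{R/I}$ takes the values $165$, $-199$ and $33$ in
these three degrees.
\end{example}

\section{Almost complete intersections in four or more variables}
\label{four variables}

Near the peak of $\Psi$, its first difference drops by an amount of order $d$ in
each degree. One quadric provides a jump of the same order, and the number of
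available quadrics is also of order $d$. This is enough to control $\Delta h$ on
an interval whose length is proportional to $d$.

\begin{theorem} \label{main}
Let $d$ and $s$ be positive integers, and let $c_1,\dots,c_s$ be integers. Assume
that
\begin{itemize}
\item[(i)] $s \leq d/1000$;
\item[(ii)] $|c_k| \leq d^2/1000$ for $1 \leq k \leq s$;
\item[(iii)] $c_{k+1} - c_k \geq -d$ for $1 \leq k < s$.
\end{itemize}
Then there are an Artinian ideal $I \subset K[x,y,z,w]$, minimally generated by
five forms of degree $d$, and an integer $i_0$ with $1.8\,d \leq i_0 < 1.9\,d$
such that
\[
\Delta h_{R/I}(i_0+k) = c_k \qquad \text{for } k = 1,\dots,s .
\]
\end{theorem}

\begin{proof}
Condition (i) implies $d \geq 1000$. We apply Corollary \ref{jumps} with
$m = \lfloor d/2 \rfloor$ and $r = \lfloor d/50 \rfloor$. Then
\[
0.019\,d \leq r \leq 0.02\,d, \qquad 1.499\,d \leq d+m \leq 1.5\,d, \qquad
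1.538\,d \leq v \leq 1.541\,d .
\]

\medskip
\noindent {\bf Step 1.} We choose $i_0$. For $i \geq v$, and with $X = i+3/2$,
a direct computation gives
\begin{align}
2\,\Delta\Psi(i) &= X^2 - 5(X-d)^2 + (X-d-m)^2 + (X-v)^2 + \tfrac12,
\label{eq:first} \\
\Delta^2\Psi(i) &= -2\,(i+1-d+r). \label{eq:second}
\end{align}
If $i = \lceil 1.8\,d \rceil$, then $1.8 \leq X/d \leq 1.8025$, and
\eqref{eq:first} gives
\[
2\,\Delta\Psi(i)/d^2 \geq 1.8^2 - 5\,(0.8025)^2 + 0.3^2 + 0.259^2 > 0.1 .
\]
If $i = \lceil 1.9\,d \rceil$, then $1.9 \leq X/d \leq 1.9025$, and
\[
2\,\Delta\Psi(i)/d^2 \leq 1.9025^2 - 5\,(0.9)^2 + 0.4035^2 + 0.3645^2 + 10^{-6}
< -0.1 .
\]
By (ii), the number $c_1$ lies strictly between these two values of
$\Delta\Psi$. Hence there is an integer $i_0$ with $1.8\,d \leq i_0 < 1.9\,d$
and
\begin{equation} \label{eq:start}
\Delta\Psi(i_0+1) \leq c_1 < \Delta\Psi(i_0).
\end{equation}
By (i) we have $i_0+s < 1.901\,d \leq 2d-2$. So \eqref{eq:second} shows that
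\begin{equation} \label{eq:curvature}
1.6\,d \leq -\Delta^2\Psi(i_0+k) \leq 2d \qquad \text{for } 1 \leq k \leq s .
\end{equation}
Put $L = \lceil d/4 \rceil$. Since $i_0 - v \geq 0.259\,d \geq L$, every pair
$(i_0+k,N)$ with $1 \leq k \leq s$ and $1 \leq N \leq L$ is allowed in Corollary
\ref{jumps}.

\medskip
\noindent {\bf Step 2.} We choose the pairs in $s$ rounds. All pairs chosen in
round $k$ will have the form $(i_0+k,N)$ with $1 \leq N \leq L$. Let $\rho_k$ be
the number of pairs chosen in the first $k$ rounds, and let $\Psi_k$ be the sum
of $\Psi$ and the corresponding functions $\varphi_{p,N}$. Thus $\rho_0 = 0$ and
$\Psi_0 = \Psi$. We will arrange that
\begin{equation} \label{eq:induction}
\rho_k \leq r \qquad \text{and} \qquad
\Delta\Psi_k(i_0+l) = c_l \quad \text{for } 1 \leq l \leq k .
\end{equation}

Suppose that the first $k-1$ rounds are complete, and set
\[
M_k = c_k - \Delta\Psi_{k-1}(i_0+k).
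\]
By \eqref{eq:start} and \eqref{eq:curvature}, we have $0 \leq M_1 \leq 2d$. If
$k \geq 2$, then \eqref{eq:jump} and \eqref{eq:induction} for $k-1$ give
\[
M_k = c_k - c_{k-1} - \Delta^2\Psi(i_0+k) - 2\rho_{k-1}.
\]
Using (iii), \eqref{eq:curvature} and $\rho_{k-1} \leq 0.02\,d$, we get
\[
0 < M_k \leq c_k - c_{k-1} + 2d .
\]
In either case, write $M_k$ as a sum of $\lceil M_k/L \rceil$ integers $N$
between $1$ and $L$. For each summand $N$ choose the pair $(i_0+k,N)$. This does
not affect degrees below $i_0+k$, and it makes $\Delta\Psi_k(i_0+k)$ equal to
$c_k$. The upper bounds for $M_1,\dots,M_k$ telescope, so (i) and (ii) give
\[
\rho_k \leq k + \frac{M_1+\dots+M_k}{L}
\leq k + \frac{4}{d}\,(c_k - c_1 + 2dk)
\leq 9k + 0.008\,d \leq 0.017\,d \leq r .
\]
This proves \eqref{eq:induction}.

After $s$ rounds, Corollary \ref{jumps} provides an ideal $I$ whose Hilbert
function agrees with $\Psi_s$ in all degrees up to $2d-2$.
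\end{proof}

We have made no attempt to optimize the constants in Theorem \ref{main}. Apart
from these constants, its three hypotheses cannot be weakened.

\begin{proposition} \label{sharp}
Let $I \subset R$ be an Artinian ideal generated by five forms of degree $d$,
and let $h = h_{R/I}$. Then $h(i) = 0$ for $i > 4d-4$, and for all $i$ one has
\[
h(i) \leq d^3, \qquad |\Delta h(i)| \leq 23\,d^2, \qquad
\Delta^2 h(i) \geq -11\,d .
\]
\end{proposition}

\begin{proof}
The ideal $I$ contains a regular sequence of four forms of degree $d$. This
gives the vanishing statement and the bound $h(i) \leq d^3$. For the remaining
bounds we may assume $0 \leq i \leq 4d-2$. Reducing modulo a linear form shows
that $\Delta h(i) \leq \binom{i+2}{2} \leq 8d^2$. Next,
$h(i) = b(i) - 5\,b(i-d) + h_Z(i)$, where $Z$ is the module of syzygies of the
five forms. This module has depth at least two, so $\Delta h_Z \geq 0$ and
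$\Delta^2 h_Z \geq 0$. Therefore
\[
\Delta h(i) \geq -5\binom{3d}{2} \geq -23\,d^2 \quad \text{and} \quad
\Delta^2 h(i) \geq (i+1) - 5\,(i-d+1)_+ \geq -11\,d . \qedhere
\]
\end{proof}

By Proposition \ref{sharp}, the number of peaks and the depth of the valley in
the next statement have the largest possible order.

\begin{corollary} \label{peaks}
Let $d \geq 2000$ and $s = \lfloor d/2000 \rfloor$. Each of the following
occurs for some Artinian ideal $I \subset R$ generated by five forms of degree
$d$.
\begin{itemize}
\item[(a)] The function $h = h_{R/I}$ has at least $s$ strict local maxima.
\item[(b)] There is a degree $i$ with
\[
h(i-s) = h(i+s) = h(i) + s \lfloor d^2/1000 \rfloor,
\]
and for $i-s < j \leq i$ no linear form gives a map
$(R/I)_{j-1} \to (R/I)_j$ of maximal rank.
\end{itemize}
\end{corollary}

\begin{proof}
For (a), apply Theorem \ref{main} to the sequence $1,-1,\dots,1,-1$ of length
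$2s$. For (b), put $C = \lfloor d^2/1000 \rfloor$, use $s$ copies of $-C$
followed by $s$ copies of $C$, and let $i = i_0+s$. The maps in question are not
injective because $\Delta h(j) < 0$. If one of them were surjective, then the
same linear form would be surjective in all later degrees, contrary to
$\Delta h(i+1) > 0$.
\end{proof}

We now pass to more variables.

\begin{corollary} \label{all n}
Let $n \geq 4$, and let $c_1,\dots,c_s$ be arbitrary integers. Then there is an
Artinian almost complete intersection in $K[x_1,\dots,x_n]$, generated in
degrees at least two, for which $c_1,\dots,c_s$ are consecutive values of the
first difference of the Hilbert function.
\end{corollary}

\begin{proof}
Regard $R$ as $K[x_1,\dots,x_4]$. For an Artinian almost complete intersection
$I \subset R$, put $I' = I + (x_5^2,\dots,x_n^2)$. The Hilbert functions $h$ and
$h'$ of the two quotients satisfy
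\begin{equation} \label{eq:squares}
\Delta h'(i) = \sum_{l=0}^{n-4} \binom{n-4}{l} \Delta h(i-l).
\end{equation}
Set $c_k' = 0$ for $k \leq 0$, and define integers $c_1',\dots,c_s'$ recursively
by $\sum_l \binom{n-4}{l} c'_{k-l} = c_k$. For large $d$, Theorem \ref{main}
applies to the sequence $c'_{5-n},\dots,c'_s$. If $I$ is the resulting ideal,
then $I'$ is as required.
\end{proof}

Together with \cite{HMNW} for $n \leq 2$ and \cite{RZ} for $n=3$, this settles
Question 8.2(3) of \cite{MMN} for every number of variables.

\begin{corollary}
Assume that $K$ has characteristic zero. All Artinian almost complete
intersections in $K[x_1,\dots,x_n]$ have unimodal Hilbert functions if and only
if $n \leq 3$.
\end{corollary}

\section{Almost complete intersections with one binomial generator}
\label{binomial}

If the generators are allowed to have different degrees, then a single quadric
already produces a valley. In this section and the next, $K$ is an arbitrary
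field. For $k \geq 1$, consider
\[
I_k = (x^{6k},\; y^{10k},\; z^{6k},\; w^{13k},\; xw-yz) \subset R .
\]

\begin{proposition} \label{one binomial}
The Hilbert function $h$ of $R/I_k$ satisfies
\[
\Delta h(i) < 0 \ \text{ for } 11k \leq i < 12k
\qquad \text{and} \qquad
\Delta h(i) > 0 \ \text{ for } 12k \leq i < 13k .
\]
Consequently, for each $n \geq 4$ the almost complete intersection
$I_{n-3} + (x_5^2,\dots,x_n^2)$ in $R[x_5,\dots,x_n]$ has a non-unimodal Hilbert
function.
\end{proposition}

\begin{proof}
Identify $R/(xw-yz)$ with the subring of $K[s_0,s_1,t_0,t_1]$ generated by
\[
x = s_0t_0, \quad y = s_0t_1, \quad z = s_1t_0, \quad w = s_1t_1 .
\]
In degree $i$ it has the basis $s_0^j s_1^{i-j} t_0^l t_1^{i-l}$, indexed by the
lattice points of the square $0 \leq j,l \leq i$. The multiples of the four pure
powers form smaller squares at its corners:
\[
\begin{array}{llcll}
x^{6k}: & j \geq 6k, \ l \geq 6k, & \qquad &
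z^{6k}: & j \leq i-6k, \ l \geq 6k, \\[2pt]
y^{10k}: & j \geq 10k, \ l \leq i-10k, & &
w^{13k}: & j \leq i-13k, \ l \leq i-13k .
\end{array}
\]
Let $10k-1 \leq i < 13k$. Then the last square is empty, and only the first two
can overlap. Hence
\[
h(i) = (i+1)^2 - 2(i-6k+1)^2 - (i-10k+1)^2 + (i-12k+1)_+ \, (i-6k+1).
\]
It follows that $\Delta h(i) = 44k-4i-2$ for $10k \leq i < 12k$, and that
$\Delta h(i) = 26k-2i-1$ for $12k \leq i < 13k$. This proves the first
statement. For $k = n-3$, formula \eqref{eq:squares} then gives
$\Delta h'(12k-1) < 0 < \Delta h'(13k-1)$.
\end{proof}

\begin{example} \label{small example}
For $I_1 = (x^6,y^{10},z^6,w^{13},xw-yz)$, counting the lattice points outside
the four corner squares gives the Hilbert function
\[
1,\, 4,\, 9,\, 16,\, 25,\, 36,\, 47,\, 56,\, 63,\, 68,\,
\mathbf{70},\, \mathbf{68},\, \mathbf{69},\,
67,\, 61,\, 51,\, 44,\, 35,\, 24,\, 18,\, 12,\, 6 .
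\]
\end{example}

\section{Unimodality for monomial almost complete intersections}
\label{monomial}

We now show that the binomial in Proposition \ref{one binomial} cannot be
replaced by a monomial. Since monomial almost complete intersections can fail
the WLP, a numerical argument is needed. It compares the first differences of
the Hilbert functions of two complete intersections.

We call a finitely supported function $g : \Z \to \mathbb{R}_{\geq 0}$
{\em log-concave} if its support is an interval and $g(i-1)\,g(i+1) \leq g(i)^2$
for all $i$. In this case $g(i)\,g(j+1) \leq g(i+1)\,g(j)$ whenever $i \leq j$.

\begin{lemma} \label{windows}
Let $g$ be log-concave. Put $W(p,q) = \sum_{p < i \leq q} g(i)$, which is zero
for $p \geq q$. Then, for all integers $p,q$ and for $\eta = \pm 1$,
\begin{align}
W(p-1,q-\eta)\, W(p+1,q+\eta) &\leq W(p,q)^2, \label{eq:W1}\\
W(p,q-\eta)\, W(p+1,q+\eta) &\leq W(p,q)\, W(p+1,q). \label{eq:W2}
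\end{align}
\end{lemma}

\begin{proof}
We first show that, for $p \leq p'$ and $q \leq q'$,
\begin{equation} \label{eq:shift}
W(p,q)\, W(p'+1,q'+1) \leq W(p+1,q+1)\, W(p',q').
\end{equation}
The right-hand side minus the left-hand side is the sum of the terms
$g(i+1)g(j) - g(i)g(j+1)$ over $p < i \leq q$ and $p' < j \leq q'$. The terms
with $i \leq j$ are non-negative. If $(i,j)$ is in this range and $i > j$, then
$(j,i)$ is in the range too, and the two terms cancel. This proves
\eqref{eq:shift}. For $\eta = 1$, both claims are special cases of it.

Let $\eta = -1$. Put $S = W(p+1,q-1)$ and $T = W(p,q)$. We may assume
$p+1 < q-1$, since otherwise $S = 0$. Then $T = g(p+1) + S + g(q)$. Two
applications of \eqref{eq:shift} give
\begin{align*}
S\, g(q+1) &\leq W(p+2,q)\, g(q) \leq T\, g(q), \\
g(p)\, S &\leq g(p+1)\, W(p,q-2) \leq T\, g(p+1).
\end{align*}
Adding $TS$ to the first line gives \eqref{eq:W2}. Adding $TS$ to the sum of the
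two lines gives \eqref{eq:W1}.
\end{proof}

For $a \geq 1$ write $[a] = 1+t+\dots+t^{a-1}$. By a {\em box polynomial} we
mean a polynomial
\[
G = \sum_k G_k t^k = t^\sigma [a_1] \cdots [a_n], \qquad \sigma, n \geq 0 .
\]
Its coefficients are unimodal and satisfy $G_k = G_{\gamma-k}$, where
$\gamma = 2\sigma + \sum (a_i-1)$. We put $G^+(k) = (G_k - G_{k-1})_+$.

\begin{lemma} \label{boxes}
Let $G$ be a box polynomial as above.
\begin{itemize}
\item[(a)] The function $G^+$ is log-concave.
\item[(b)] Let $a \geq 2$, $U = [a]\,G$ and $V = t\,[a-1]\,G$. Then
\[
V^+(k)\, U^+(k+1) \leq V^+(k+1)\, U^+(k) \qquad \text{for all } k .
\]
Moreover, if $k > \sigma$ and $U^+(k) > 0$, then $V^+(k) > 0$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is clear for $G = t^\sigma$. By induction on $n$, it suffices to assume
(a) for $G$ and to deduce both (b) and the log-concavity of $U^+$.

Define $W$ using $g = G^+$, and put $\mu(k) = \min\{k,\gamma-k\}$. For every
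$a \geq 1$ we have
\begin{equation} \label{eq:window formula}
([a]\,G)^+(k) = W(k-a,\mu(k)).
\end{equation}
Indeed, the first difference of the coefficients of $[a]\,G$ at $k$ is
$G_k - G_{k-a} = G_{\mu(k)} - G_{k-a}$. If $2k \leq \gamma+a$, then
$k-a \leq \mu(k) \leq \gamma/2$, and this difference equals $W(k-a,\mu(k))$. If
$2k > \gamma+a$, then both sides of \eqref{eq:window formula} are zero. Thus
\[
U^+(k) = W(k-a,\mu(k)) \qquad \text{and} \qquad V^+(k) = W(k-a,\mu(k-1)).
\]

Fix $k$, and put $p = k-a$ and $q = \mu(k)$. For a suitable sign $\eta = \pm 1$
we have $\mu(k-1) \leq q-\eta$ and $\mu(k+1) \leq q+\eta$. Since $W$ is
non-decreasing in its second argument, Lemma \ref{windows} gives
\begin{align*}
U^+(k-1)\, U^+(k+1) &\leq W(p-1,q-\eta)\, W(p+1,q+\eta) \leq U^+(k)^2, \\
V^+(k)\, U^+(k+1) &\leq W(p,q-\eta)\, W(p+1,q+\eta) \leq U^+(k)\, V^+(k+1).
\end{align*}

It remains to consider supports. Let $[\sigma,\tau]$ be the support of $G^+$.
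Then
\begin{align*}
U^+(k) > 0 &\iff \max\{k-a+1,\,\sigma\} \leq \min\{k,\,\gamma-k,\,\tau\}, \\
V^+(k) > 0 &\iff \max\{k-a+1,\,\sigma\} \leq \min\{k-1,\,\gamma-k+1,\,\tau\}.
\end{align*}
The first condition defines an interval, so $U^+$ is log-concave. Because
$a \geq 2$, it implies the second condition when $k > \sigma$.
\end{proof}

\begin{theorem} \label{monomial unimodal}
Let $I \subset K[x_1,\dots,x_n]$ be an Artinian monomial almost complete
intersection. Then the Hilbert function $h$ of the quotient increases strictly
until it reaches its maximum, and is non-increasing afterwards. In particular,
it is unimodal.
\end{theorem}

\begin{proof}
Write $I = (x_1^{a_1},\dots,x_n^{a_n},\, x_1^{\alpha_1} \cdots x_n^{\alpha_n})$
with $0 \leq \alpha_i < a_i$. Put $\delta = \sum \alpha_i$ and
$e = \sum (a_i-1)$. The Hilbert series of the quotient is $P_0 - P_\delta$,
where
\[
P_0 = \prod_{i=1}^n [a_i] \qquad \text{and} \qquad
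P_\delta = t^\delta \prod_{i=1}^n [a_i-\alpha_i].
\]
Connect these by box polynomials $P_0, P_1, \dots, P_\delta$, each obtained from
the previous one by replacing a factor $[a]$, with $a \geq 2$, by $t\,[a-1]$.
Then $P_l$ has initial degree $l$ and is symmetric about $(e+l)/2$. Hence
\begin{equation} \label{eq:difference}
\Delta h(k) = P_0^+(k) - P_\delta^+(k) \qquad \text{for } k \leq e/2 .
\end{equation}

Let $[0,\tau]$ be the support of $P_0^+$, and note that $\tau \leq e/2$. We
claim that $\Delta h(k) \leq 0$ for $k > \tau$. If $k \leq e/2$, this follows
from \eqref{eq:difference}. For $k > e/2$ we may assume that $K$ has
characteristic zero, because $h$ does not depend on $K$. By \cite{stanley} and
\cite{watanabe}, the quotient by $(x_1^{a_1},\dots,x_n^{a_n})$ has the WLP, so a
general linear form maps its component of degree $k-1$ onto that of degree $k$.
The same is then true modulo $I$, and the claim follows.

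Now consider $0 \leq k \leq \tau$. By the last part of Lemma \ref{boxes}(b) and
induction on $l$, we have $P_l^+(k) > 0$ for $l \leq k \leq \tau$. So for
$\delta \leq k \leq \tau$ we can write
\[
\frac{P_\delta^+(k)}{P_0^+(k)} = \prod_{l=1}^{\delta}
\frac{P_l^+(k)}{P_{l-1}^+(k)} .
\]
By Lemma \ref{boxes}(b), every factor is non-decreasing in $k$. For
$k < \delta$ the quotient on the left is zero. Hence it is non-decreasing on all
of $[0,\tau]$. In view of \eqref{eq:difference}, once $\Delta h$ is non-positive
on this interval, it remains so.
\end{proof}

\begin{remark}
Let $\fa \subsetneq \fb$ be Artinian complete intersections, with generators of
degrees $a_1 \leq \dots \leq a_n$ and $b_1 \leq \dots \leq b_n$. Then
$b_i \leq a_i$, and the quotient by $\fa : \fb$ has Hilbert series
$\prod [a_i] - t^\delta \prod [b_i]$, where $\delta = \sum (a_i-b_i)$. This is
the series treated in the proof above. So every Artinian ideal that is directly
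linked to a complete intersection has a unimodal Hilbert function. The
conclusion also holds for the ideals
$(x_1^n,\dots,x_n^n,\, x_1 \cdots x_{n-1}(x_1+x_n))$ of \cite{MMN}, which have
the Hilbert function of a monomial almost complete intersection by Lemma 5.1 of
that paper.
\end{remark}

\section{Final comments}
\label{final}

Theorem \ref{main} also says something about complete intersections. Write an
ideal from that theorem as $I = (f_1,\dots,f_5)$, where $f_1,\dots,f_4$ is a
regular sequence. Then
\[
A = R[x_5]/(f_1,\dots,f_4,\, f_5 + x_5^d)
\]
is an Artinian complete intersection of five forms of degree $d$, and
$A/x_5A = R/I$. Thus the dimensions of the cokernels of multiplication by a
particular linear form on such an algebra can follow any finite pattern of rises
and falls. This does not decide the behavior of a general linear form, and our
results leave the WLP conjecture for complete intersections open.

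\begin{question}
The following cases of the unimodality problem are not covered above.
\begin{enumerate}
\item Does every level Artinian almost complete intersection have a unimodal
Hilbert function?
\item For $n \geq 5$, can the ideals in Corollary \ref{all n} be generated in a
single degree? Is there a non-unimodal almost complete intersection of quadrics?
\item What is the least $d$ for which five forms of degree $d$ in four variables
can define an Artinian algebra with non-unimodal Hilbert function? Example
\ref{degree 200} shows that it is at most $200$.
\end{enumerate}
\end{question}

\begin{thebibliography}{99}

\bibitem{BMMN} M.\ Boij, J.\ Migliore, R.\ M.\ Mir\'o-Roig and U.\ Nagel,
{\em Lefschetz properties of complete intersections and maximal variation of
hyperplane sections}, preprint (2026), arXiv:2610.25521.

\bibitem{BK} H.\ Brenner and A.\ Kaid, {\em Syzygy bundles on $\PP^2$ and the
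Weak Lefschetz Property}, Illinois J.\ Math.\ {\bf 51} (2007), 1299--1308.

\bibitem{Bruns} W.\ Bruns, {\em ``Jede'' endliche freie Aufl\"osung ist freie
Aufl\"osung eines von drei Elementen erzeugten Ideals}, J.\ Algebra {\bf 39}
(1976), 429--439.

\bibitem{CJ} B.\ Chase and F.\ Jonsson Kling, {\em Monomial almost complete
intersections and the strong Lefschetz property}, preprint (2025),
arXiv:2507.18516.

\bibitem{CN} D.\ Cook II and U.\ Nagel, {\em The weak Lefschetz property,
monomial ideals, and lozenges}, Illinois J.\ Math.\ {\bf 55} (2011), 377--395.

\bibitem{DP} A.\ Dimca and D.\ Popescu, {\em Hilbert series and Lefschetz
properties of dimension one almost complete intersections}, Comm.\ Algebra
{\bf 44} (2016), 4467--4482.

\bibitem{GM} A.\ V.\ Geramita and J.\ Migliore, {\em A generalized liaison
addition}, J.\ Algebra {\bf 163} (1994), 139--164.

\bibitem{HMNW} T.\ Harima, J.\ Migliore, U.\ Nagel and J.\ Watanabe, {\em The
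Weak and Strong Lefschetz properties for Artinian $K$-algebras}, J.\ Algebra
{\bf 262} (2003), 99--126.

\bibitem{migbook} J.\ Migliore, ``Introduction to Liaison Theory and Deficiency
Modules,'' Progress in Mathematics {\bf 165}, Birkh\"auser, 1998.

\bibitem{MMN} J.\ Migliore, R.\ M.\ Mir\'o-Roig and U.\ Nagel, {\em Monomial
ideals, almost complete intersections and the Weak Lefschetz Property}, Trans.\
Amer.\ Math.\ Soc.\ {\bf 363} (2011), 229--257.

\bibitem{PS} C.\ Peskine and L.\ Szpiro, {\em Liaison des vari\'et\'es
alg\'ebriques. I}, Invent.\ Math.\ {\bf 26} (1974), 271--302.

\bibitem{RZ} A.\ Ragusa and G.\ Zappal\`a, {\em On the Weak Lefschetz Property
for Hilbert functions of almost complete intersections}, arXiv:1003.4106.

\bibitem{Sch} P.\ Schwartau, {\em Liaison addition and monomial ideals}, Ph.D.\
thesis, Brandeis University, 1982.

\bibitem{stanley} R.\ Stanley, {\em Weyl groups, the hard Lefschetz theorem, and
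the Sperner property}, SIAM J.\ Algebraic Discrete Methods {\bf 1} (1980),
168--184.

\bibitem{Sti} G.\ Sticlaru, {\em Log-concavity of Milnor algebras for projective
hypersurfaces}, arXiv:1310.0506.

\bibitem{watanabe} J.\ Watanabe, {\em The Dilworth number of Artinian rings and
finite posets with rank function}, in: Commutative Algebra and Combinatorics,
Adv.\ Stud.\ Pure Math.\ {\bf 11}, North-Holland, 1987, 303--312.

\bibitem{Za} G.\ Zappal\`a, {\em CI-sequences and almost complete
intersections}, arXiv:2403.18507.

\end{thebibliography}

\end{document}
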